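\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainlemm}{Lemma}
\renewcommand{\themainlemm}{\Alph{mainlemm}}
\newtheorem*{maincor}{Corollary}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AOp}{\mathtt{A}}
\newcommand{\BOp}{\mathtt{B}}
\newcommand{\COp}{\mathtt{C}}
\newcommand{\DOp}{\mathtt{D}}
\newcommand{\EOp}{\mathtt{E}}
\newcommand{\FOp}{\mathtt{F}}
\newcommand{\GOp}{\mathtt{G}}
\newcommand{\POp}{\mathtt{P}}
\newcommand{\QOp}{\mathtt{Q}}
\newcommand{\ww}{\underline{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
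\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the Koszul duality of $E_n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fresse's theorem that, over the integers, the cobar
construction on the desuspended dual of the Barratt-Eccles $E_n$-operad $\EOp_n$
is a cofibrant model of $\EOp_n$. We obtain the complete statement: the models
commute strictly with the embeddings $\EOp_{n-1}\subset\EOp_n$, and they induce
the Koszul duality of the Gerstenhaber operads in homology.

The duality morphism is the cap product with a sequence of fundamental chains.
These chains exist by a degree count and the Jacobi identity. The cap product
defines an operad morphism because the Alexander-Whitney diagonal is one, and it
is compatible with the embeddings because this diagonal is coassociative.
\end{abstract}

\maketitle

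\section*{Introduction}

The homology of the operad of little $n$-cubes is the associative operad for
$n=1$ and the $n$-Gerstenhaber operad for $n>1$~\cite{Cohen}. Write $\GOp_n$ for
this homology. It is Koszul and self-dual up to
suspension~\cite{GetzlerJones,GinzburgKapranov,Markl}, so that there is a
weak-equivalence $\BOp^c(\Lambda^{-n}\GOp_n^{\vee})\xrightarrow{\sim}\GOp_n$,
where $\BOp^c$ is the cobar construction and $\Lambda$ is the operadic suspension.

B.~Fresse proved in~\cite{Fresse} that this duality holds at the chain level over
$\ZZ$. Let $\EOp_1\subset\EOp_2\subset\cdots\subset\EOp$ be the filtration of the
Barratt-Eccles chain operad by $E_n$-operads, and let
$\DOp_n=\Lambda^{-n}\EOp_n^{\vee}$. His theorem provides a commutative diagram
\begin{equation}\label{eqn:Ladder}
\vcenter{\xymatrix{
\BOp^c(\DOp_1)\ar[r]^{\sigma^*}\ar[d]^{\sim}_{\psi_1} &
\BOp^c(\DOp_2)\ar[r]^-{\sigma^*}\ar[d]^{\sim}_{\psi_2} &
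\cdots\ar[r]^-{\sigma^*} &
\BOp^c(\DOp_n)\ar[r]^-{\sigma^*}\ar[d]^{\sim}_{\psi_n} & \cdots \\
\EOp_1\ar[r]_{\iota} & \EOp_2\ar[r]_{\iota} & \cdots\ar[r]_{\iota} &
\EOp_n\ar[r]_{\iota} & \cdots }}
\end{equation}
whose upper row is dual to the suspension morphisms
$\sigma:\EOp_n\to\Lambda^{-1}\EOp_{n-1}$.

The original proof has two parts. The first constructs chains
$\omega_n(r)\in\Lambda^n\EOp_n(r)$ which encode a morphism from $\BOp^c(\DOp_n)$
to the commutative operad. It relies on the mod $p$ homology operations of
$E_n$-algebras. The second and longer part lifts this morphism to $\EOp_n$. It
requires a model category of operads indexed by complete graphs, and a cell
structure of that type on the cobar construction.

\medskip
Our observation is that the lifting is given by a formula:
\begin{equation}\label{eqn:Cap}
\psi_n(\Sigma^{-1}c)=c\cap\omega_n(r),\qquad c\in\DOp_n(r).
\end{equation}
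Indeed, $\omega_n$ solves a Maurer-Cartan equation in the operad
$\Lambda^n\EOp_n$. The Alexander-Whitney diagonal is an operad morphism, so it
carries $\omega_n$ to a solution in
$\Lambda^n\EOp_n\otimes\EOp_n=\Hom(\DOp_n,\EOp_n)$. Such a solution is the same
thing as a morphism $\BOp^c(\DOp_n)\to\EOp_n$. Since $\sigma$ is itself a cap
product, diagram~\eqref{eqn:Ladder} commutes by coassociativity. This replaces
the whole second part of the original proof. We also shorten the first part: a
lemma on bounded complexes of free modules over a finite group takes the place
of the homology operations.

We quote only what is already needed to state the theorem, namely the basic
structure of the Barratt-Eccles operad, the universal property of the cobar
construction, the identification of $H_*(\EOp_n)$, and the Koszul duality of
this homology. No result of~\cite{Fresse} is assumed.

\medskip
Several ingredients come from earlier work. We take from~\cite{Fresse} the idea
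of constructing the chains $\omega_n$ by induction, the section of $\sigma$, and
the use of an edge morphism to detect weak-equivalences. A vanishing statement
close to the one in our first step underlies the uniqueness theorem
of~\cite{FresseMaps}. The chains $\omega_n(r)$ are combinatorial analogues of the
fundamental chains of the Fulton-MacPherson
operad~\cite{GetzlerJones,Kontsevich}. The closest precedent for
formula~\eqref{eqn:Cap} is C.~Malin's notion of a Poincar\'e-Koszul
operad~\cite{MalinTower}, in which the cap product with fundamental classes gives
the self-duality \emph{in homology}, over a field. The coproduct of $\GOp_n$ is
also used together with its self-duality in~\cite{Tamarkin}. What we add is that,
for the Barratt-Eccles operad, the cap product is already a strict solution of the
chain-level problem, for all $n$ at once.

M.~Ching and P.~Salvatore~\cite{ChingSalvatore}, and then
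Malin~\cite{MalinDuality}, have proved the self-duality of $E_n$-operads in
spectra. The first proof constructs an $S$-duality pairing from new geometric
operads. The second uses Pontryagin-Thom collapses and the homotopy theory of
right modules over the Fulton-MacPherson operad. We do not recover these
spectrum-level results. For the theorem over $\ZZ$, our argument needs none of
these constructions, and it produces the strict diagram~\eqref{eqn:Ladder}
directly.

\subsection*{Contents}
The prologue collects the classical background and states the theorems. We
construct the chains $\omega_n$ in~\S\ref{First}, deduce
diagram~\eqref{eqn:Ladder} in~\S\ref{Second}, and identify its effect in homology
in~\S\ref{Final}. The epilogue treats the case $n=\infty$ and other ground rings.

\subsection*{Conventions and background}
We work with $\ZZ$-graded dg-modules over $\ZZ$, with differentials $\delta$ of
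degree $-1$ and the Koszul sign rule. A weak-equivalence is a quasi-isomorphism.
All operads and cooperads are connected: they are $0$ in arity $0$ and $\ZZ$ in
arity $1$. Tensor products of operads are formed arity-wise. We write $\AOp$ and
$\COp$ for the associative and commutative operads.

Let $\Lambda^n\COp$ be the connected endomorphism operad of $\ZZ$ placed in
degree $n$. Its component of arity $r$ has rank one and lies in degree $n(1-r)$,
and $\Sigma_r$ acts on it by the $n$th power of the signature. We set
$\Lambda^n\POp=\Lambda^n\COp\otimes\POp$, and we identify
$\Lambda^m\COp\otimes\Lambda^n\COp$ with $\Lambda^{m+n}\COp$.

If each $\POp(r)$ is free of finite total rank over $\ZZ$, then the dual
$\POp^{\vee}$ is a cooperad. We write the duality pairing as
$\langle p,c\rangle$, with $p\in\POp$ on the left, and we set
$\Lambda^{-n}\POp^{\vee}=(\Lambda^n\POp)^{\vee}$.

\section*{Prologue: the classical background and the main theorems}

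\subsection{The Barratt-Eccles operad and its diagonal}

\subsubsection{The filtration}\label{Filtration}
The module $\EOp(r)_d$ is spanned by the simplices $\ww=(w_0,\dots,w_d)$ with
$w_k\in\Sigma_r$, where a simplex is zero if two consecutive terms agree. The
differential is the alternating sum of the faces, and $\Sigma_r$ acts diagonally
by left translation. We view a permutation $w$ as the ordering
$(w(1),\dots,w(r))$.

For $i\neq j$, let $v_{ij}(\ww)$ be the number of indices $k$ such that $i$ and
$j$ occur in opposite orders in $w_k$ and $w_{k+1}$. The simplices with
$v_{ij}(\ww)<n$ for all $i\neq j$ span a suboperad $\EOp_n\subset\EOp$, which is
weakly-equivalent to the chain operad of little $n$-cubes
(see~\cite{Smith,Berger} and~\cite[\S1.6]{BergerFresse}). We have $\EOp_1=\AOp$.

Each step of a non-degenerate simplex reverses at least one pair. Hence
$\EOp_n(r)$ vanishes above degree $(n-1)\binom{r}{2}$, and it is a
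\emph{bounded complex of finitely generated free $\ZZ[\Sigma_r]$-modules}.

\begin{fact}[{\cite[\S0, \S1.1, \S3.2]{BergerFresse}}]\label{Hopf}\hspace*{2mm}
\begin{enumerate}
\item The Alexander-Whitney diagonal
\[
\Delta(w_0,\dots,w_d)=\sum_{k=0}^{d}(w_0,\dots,w_k)\otimes(w_k,\dots,w_d)
\]
is a morphism of dg-operads $\EOp\to\EOp\otimes\EOp$. It is coassociative, and
the augmentation $\EOp\to\COp$ is its counit.
\item There is a morphism of dg-operads $\sgn:\EOp\to\Lambda^{-1}\COp$ which
sends $(w_0,\dots,w_d)\in\EOp(r)$ to a generator of $\Lambda^{-1}\COp(r)$ when
$(w_0(1),\dots,w_d(1))$ is a permutation of $(1,\dots,r)$, and to zero otherwise.
\end{enumerate}
\end{fact}

\subsubsection{The suspension morphism}\label{Suspension}
The suspension morphism of~\cite{BergerFresse} is the composite
$\sigma=(\sgn\otimes\id)\Delta:\EOp\to\Lambda^{-1}\EOp$. Thus
\[
\sigma(w_0,\dots,w_d)=\sgn(w_0,\dots,w_{r-1})\otimes(w_{r-1},\dots,w_d).
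\]
The numbers $v_{ij}$ are additive:
\begin{equation}\label{eqn:Additivity}
v_{ij}(w_0,\dots,w_d)=v_{ij}(w_0,\dots,w_k)+v_{ij}(w_k,\dots,w_d).
\end{equation}
It follows that $\Delta(\EOp_n)\subset\EOp_n\otimes\EOp_n$. If
$\sgn(w_0,\dots,w_{r-1})\neq0$, then every index comes first in one of
$w_0,\dots,w_{r-1}$, so that $v_{ij}(w_0,\dots,w_{r-1})\geq1$ for all $i\neq j$.
Hence $\sigma(\EOp_n)\subset\Lambda^{-1}\EOp_{n-1}$ for $n\geq2$. This inclusion
is attributed to M.~Mandell in~\cite{Fresse}.

From now on we write
\[
\POp_n=\Lambda^n\EOp_n,\qquad\DOp_n=\POp_n^{\vee}=\Lambda^{-n}\EOp_n^{\vee},
\]
and we regard $\sigma$ as an operad morphism $\POp_n\to\POp_{n-1}$. Its transpose
$\DOp_{n-1}\to\DOp_n$, and the induced morphism of cobar constructions, are both
denoted by $\sigma^*$.

\subsubsection{Arity two}\label{ArityTwo}
Let $\tau\in\Sigma_2$ be the transposition. The complex $\EOp_n(2)$ has a basis
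formed by the $d$-simplices $\mu_d=(\id,\tau,\id,\dots)$ and $\tau\mu_d$ with
$0\leq d<n$. Since $\delta\mu_d=\tau\mu_{d-1}+(-1)^d\mu_{d-1}$ for $d>0$, the
chains
\[
\mu=\mu_0,\qquad\lambda_{n-1}=\mu_{n-1}+(-1)^n\tau\mu_{n-1}
\]
are cycles. For a generator $u_n$ of $\Lambda^n\COp(2)$, the element
\[
u_n\otimes\lambda_{n-1}=(1+\tau)(u_n\otimes\mu_{n-1})\in\POp_n(2)
\]
is an invariant cycle of degree $-1$. We have
$\sigma(u_n\otimes\mu_{n-1})=\pm\tau(u_{n-1}\otimes\mu_{n-2})$. We may therefore
choose the generators $u_n$, one after the other, so that
\begin{equation}\label{eqn:Normalization}
\sigma(u_n\otimes\lambda_{n-1})=u_{n-1}\otimes\lambda_{n-2}
\qquad\text{for all $n\geq2$}.
\end{equation}

\subsection{Twisting elements and the cobar construction}

\subsubsection{Twisting elements}\label{Twisting}
We index the components of an operad $\POp$ by finite sets. An invariant
$a(r)\in\POp(r)^{\Sigma_r}$ then determines an element $a(X)\in\POp(X)$ for every
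set $X$ with $r$ elements. For two sequences of invariants $a=(a(r))_{r\geq2}$
and $b=(b(r))_{r\geq2}$, we define a third one by
\[
(a\star b)(X)=\sum_{Y\subsetneq X,\ |Y|\geq2}a(X/Y)\circ_Y b(Y),
\]
where $X/Y$ is obtained by collapsing $Y$ to one input, and $\circ_Y$ is the
composition at that input. A \emph{twisting element} of $\POp$ is a sequence of
invariants $\omega$ of degree $-1$ such that
\begin{equation}\label{eqn:MC}
\delta\omega+\omega\star\omega=0.
\end{equation}
Clearly, \emph{operad morphisms preserve twisting elements}.

\medskip
The cobar construction $\BOp^c(\DOp)$ of a cooperad is the free operad
$\FOp(\Sigma^{-1}\bar{\DOp})$ on the desuspended components of arity $r\geq2$.
Its differential is the sum of the internal differential and of a derivation
$\partial$, which splits a vertex in two by means of the coproduct of $\DOp$.
The trees with two vertices and input set $X$ are indexed by the subsets $Y$
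above. The universal property of $\BOp^c$ therefore takes the following form.

\begin{fact}[{\cite[\S2.3]{GetzlerJones}, \cite[\S\S6.4--6.5]{LodayVallette};
over a ring, \cite[\S3.7]{FresseCylinder}}]\label{Universal}
Restriction to generators is a natural bijection between the operad morphisms
$\BOp^c(\DOp)\to\QOp$ and the twisting elements of the convolution operad
$\Hom(\DOp,\QOp)$.
\end{fact}

\subsubsection{The case of a dual cooperad}\label{DualCase}
When $\DOp=\POp^{\vee}$, the convolution operad is $\POp\otimes\QOp$. A twisting
element $\nu$ of this operad, with $\nu(r)=\sum p\otimes q$, thus gives a morphism
\begin{equation}\label{eqn:Psi}
\psi_{\nu}:\BOp^c(\POp^{\vee})\to\QOp,\qquad
\psi_{\nu}(\Sigma^{-1}c)=\sum\langle p,c\rangle\,q.
\end{equation}
No Koszul sign occurs here, because $\deg c=\deg q+1$ in every non-zero term.
For operad morphisms $f:\POp\to\POp'$ and $g:\QOp\to\QOp'$, this formula gives
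\begin{equation}\label{eqn:Naturality}
\psi_{(f\otimes g)\nu}=g\circ\psi_{\nu}\circ\BOp^c(f^{\vee}).
\end{equation}

\subsection{The Gerstenhaber operads and the edge morphism}
We set $\GOp_n=H_*(\EOp_n)$, so that $\GOp_1=\AOp$.

\begin{thm}[F.~Cohen~\cite{Cohen}]\label{Cohen}
For $n\geq2$, the operad $\GOp_n$ is the $n$-Gerstenhaber operad. It is generated
by the classes of $\mu$ and $\lambda_{n-1}$, subject to the symmetry,
associativity, Jacobi and Leibniz relations. Its components are free
$\ZZ$-modules of finite rank.
\end{thm}

An operation of arity $r$ is a sum of composites of $r-1$ generators, each of
degree at most $n-1$. Hence $\GOp_n(r)$ vanishes above degree $(n-1)(r-1)$, and
\begin{equation}\label{eqn:Vanishing}
H_d(\POp_n(r))=0\qquad\text{for $d>1-r$}.
\end{equation}
The Jacobi relation reads
\begin{equation}\label{eqn:Jacobi}
\sum_{\gamma}\gamma\cdot(\lambda_{n-1}\circ_1\lambda_{n-1})=0
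\qquad\text{in $\GOp_n(3)$},
\end{equation}
where $\gamma$ runs over the three cyclic permutations. Both statements also hold
for $n=1$, where $\lambda_0$ is the commutator.

By freeness, we have $H_*(\DOp_n)=\Lambda^{-n}\GOp_n^{\vee}$. In arity two, let
$(\mu^{\vee},\lambda_{n-1}^{\vee})$ be the basis dual to
$(u_n\otimes\mu,u_n\otimes\lambda_{n-1})$ if $n\geq2$. If $n=1$, let $\mu^{\vee}$
be the first element of the basis dual to $(u_1\otimes\mu,u_1\otimes\tau\mu)$.

\begin{thm}[{\cite{GinzburgKapranov,GetzlerJones,Markl}; for the theory over
$\ZZ$, see \cite{FressePartitions,Hoffbeck}}]\label{Koszul}
There is a weak-equivalence of operads
$\epsilon_n:\BOp^c(\Lambda^{-n}\GOp_n^{\vee})\xrightarrow{\sim}\GOp_n$
which is zero on the generators of arity $r>2$, and which satisfies
\[
\epsilon_1(\Sigma^{-1}\mu^{\vee})=\mu
\quad\text{and, for $n\geq2$,}\quad
\epsilon_n(\Sigma^{-1}\mu^{\vee})=\lambda_{n-1},\quad
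\epsilon_n(\Sigma^{-1}\lambda_{n-1}^{\vee})=\mu.
\]
\end{thm}

This statement is insensitive to sign conventions for suspensions and dual bases,
since changing the sign of a generating operation is an automorphism of $\GOp_n$.

\begin{prop}\label{Edge}
There is a weak-equivalence of operads
\[
\eta:\BOp^c(H_*(\DOp_n))\xrightarrow{\sim}H_*(\BOp^c(\DOp_n)),
\]
called the edge morphism, which is zero on the generators of arity $r>2$ and
sends $\Sigma^{-1}[c]$ to $[\Sigma^{-1}c]$ in arity two.
\end{prop}

\begin{proof}
Filter $\BOp^c(\DOp_n)(r)$ by the number of vertices, which $\partial$ raises by
one. The filtration is finite. Its smallest term is spanned by the binary trees,
which have $r-1$ vertices and form the dg-suboperad
$\FOp(\Sigma^{-1}\DOp_n(2))$. By the K\"unneth formula, the first page of the
spectral sequence is $\BOp^c(H_*(\DOp_n))(r)$.

The weak-equivalence $\epsilon_n$ kills all non-binary trees, so the second page
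is concentrated in the column of binary trees. The spectral sequence therefore
degenerates, and the inclusion of binary trees identifies
$H_*(\BOp^c(\DOp_n))$ with $\FOp(\Sigma^{-1}H_*(\DOp_n(2)))$ modulo the image of
$\partial$. This quotient is also the homology of $\BOp^c(H_*(\DOp_n))$, and
$\eta$ is the projection onto it.
\end{proof}

\subsection{The main theorems}
We can now state the results of~\cite{Fresse} that we reprove.

\begin{mainthm}\label{Realization}
There are operad morphisms $\psi_n:\BOp^c(\Lambda^{-n}\EOp_n^{\vee})\to\EOp_n$,
for $n\geq1$, such that $\psi_1=\epsilon_1$ and:
\begin{enumerate}
\item $\psi_n\circ\sigma^*=\iota\circ\psi_{n-1}$ for all $n\geq2$, where
$\iota:\EOp_{n-1}\to\EOp_n$ is the inclusion;
\item $H_*(\psi_n)\circ\eta=\epsilon_n$ for all $n\geq1$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{Duality}
The morphisms $\psi_n$ are weak-equivalences. Moreover, the operads
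$\BOp^c(\Lambda^{-n}\EOp_n^{\vee})$ are cofibrant and the morphisms $\sigma^*$
between them are cofibrations.
\end{mainthm}

Cofibrations refer to the usual model structure, in which weak-equivalences and
fibrations are defined arity-wise (see~\cite[\S1.3]{FresseCylinder}).

\section{First step: construction of the fundamental chains}\label{First}

This section establishes:

\begin{mainlemm}\label{Chains}
There are twisting elements $\omega_n$ of $\POp_n$, for $n\geq1$, such that
$\omega_n(2)=u_n\otimes\lambda_{n-1}$ for all $n$ and
$\sigma(\omega_n)=\omega_{n-1}$ for $n\geq2$.
\end{mainlemm}

\subsection{Two elementary lemmas}

\begin{lemm}\label{Invariant}
Let $G$ be a finite group and let $C$ be a bounded complex of finitely generated
free $\ZZ[G]$-modules with $H_d(C)=0$ for $d>m$. Then every invariant boundary of
degree $d\geq m$ is the boundary of an invariant chain.
\end{lemm}

\begin{proof}
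Let $B_d\subset C_d$ be the module of boundaries. For $d\geq m$ the sequence
\[
0\to B_{d+1}\to C_{d+1}\xrightarrow{\delta}B_d\to0
\]
is exact. Free modules over a finite group have no cohomology in positive
degrees, so $H^i(G,B_d)\simeq H^{i+1}(G,B_{d+1})$ for $i>0$ and $d\geq m$. All
these groups vanish, because $B_d=0$ for large $d$. In particular
$H^1(G,B_{d+1})=0$, and $\delta:C_{d+1}^G\to B_d^G$ is onto.
\end{proof}

\begin{lemm}\label{Section}
For $n\geq2$, the morphism $\sigma:\POp_n(r)\to\POp_{n-1}(r)$ has a section $h$ in
the category of graded $\ZZ[\Sigma_r]$-modules, and its kernel is degreewise free
over $\ZZ[\Sigma_r]$.
\end{lemm}

\begin{proof}
We use the construction of~\cite{Fresse}. Let $\ww=(w_0,\dots,w_d)$ be a
non-degenerate simplex of $\EOp_{n-1}(r)$, with $w_0=(i_1,\dots,i_r)$. Put
\[
t_k=(i_k,i_{k-1},\dots,i_1,i_{k+1},\dots,i_r),\qquad
\ww'=(t_r,\dots,t_2,w_0,\dots,w_d),
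\]
and note that $t_1=w_0$. For $a<b$, the index $i_b$ precedes $i_a$ in $t_k$
exactly when $k\geq b$. So each pair is reversed exactly once along
$(t_r,\dots,t_1)$, and $\ww'$ lies in $\EOp_n(r)$. Since $t_k(1)=i_k$, the element
$\sgn(t_r,\dots,t_1)$ is a generator.

Consequently, for each generator $u$ of $\Lambda^{n-1}\COp(r)$, there is a unique
generator $u'$ of $\Lambda^n\COp(r)$ with $\sigma(u'\otimes\ww')=u\otimes\ww$. We
set $h(u\otimes\ww)=u'\otimes\ww'$. This map is equivariant, by the uniqueness of
$u'$ and the equivariance of $\ww\mapsto\ww'$. The kernel of $\sigma$ is
isomorphic to the cokernel of $h$, which is free on the orbits of the simplices
that are not of the form $\ww'$.
\end{proof}

\subsection{The induction}
We construct $\omega_n(r)$ by induction on $n$ and, for fixed $n$, on $r$. In
arity two we take $\omega_n(2)=u_n\otimes\lambda_{n-1}$, which has the required
properties by~\S\ref{ArityTwo}.

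Let $r\geq3$. Assume that $\omega_{n-1}$ is known (if $n\geq2$), and that
$\omega=\omega_n$ is known and has the required properties in arities less than
$r$. These components determine the invariant element of degree $-2$
\[
z=(\omega\star\omega)(r)\in\POp_n(r).
\]

\subsubsection{The element $z$ is a cycle}
Equation~\eqref{eqn:MC} in lower arities gives
\[
\delta z=(\delta\omega\star\omega-\omega\star\delta\omega)(r)
=\bigl(\omega\star(\omega\star\omega)-(\omega\star\omega)\star\omega\bigr)(r).
\]
The terms of $(\omega\star\omega)\star\omega$ are indexed by ordered pairs of
subsets $(Y,Z)$, which are either nested or disjoint. The nested pairs give
$\omega\star(\omega\star\omega)$. For disjoint subsets, the terms of $(Y,Z)$ and
$(Z,Y)$ cancel, because $\omega$ has odd degree. Hence $\delta z=0$.

\subsubsection{The element $z$ is a boundary}
For $r\geq4$ this follows from~\eqref{eqn:Vanishing}, since $-2>1-r$. For $r=3$,
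the three cyclic permutations act simply transitively on the subsets $Y$ with two
elements, and they act trivially on $\Lambda^n\COp(3)$. Therefore
\[
z=\sum_{\gamma}\gamma\cdot(\omega(2)\circ_1\omega(2))
=\pm(u_n\circ_1u_n)\otimes\sum_{\gamma}\gamma\cdot(\lambda_{n-1}\circ_1\lambda_{n-1}),
\]
and this is a boundary by~\eqref{eqn:Jacobi}.

\subsubsection{Conclusion of the first step}
By~\S\ref{Filtration} and~\eqref{eqn:Vanishing}, Lemma~\ref{Invariant} applies to
$\POp_n(r)$ with $m=1-r\leq-2$. We obtain an invariant $x$ of degree $-1$ with
$\delta x=-z$. If $n=1$, we set $\omega_1(r)=x$.

If $n\geq2$, then $\sigma z=(\omega_{n-1}\star\omega_{n-1})(r)=-\delta\omega_{n-1}(r)$.
So $\omega_{n-1}(r)-\sigma x$ is an invariant cycle of $\POp_{n-1}(r)$, of degree
$-1>1-r$. By~\eqref{eqn:Vanishing} and Lemma~\ref{Invariant}, it equals $\delta y$
for an invariant $y$. We set
\[
\omega_n(r)=x+\delta(hy).
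\]
This element is invariant, and it satisfies $\delta\omega_n(r)=-z$ and
$\sigma\omega_n(r)=\sigma x+\delta y=\omega_{n-1}(r)$. This proves
Lemma~\ref{Chains}.\qed

\section{Second step: applications of the diagonal}\label{Second}

By Fact~\ref{Hopf} and~\S\ref{Suspension}, the diagonal gives an operad morphism
\[
\rho_n=\id\otimes\Delta:\ \POp_n=\Lambda^n\COp\otimes\EOp_n\longrightarrow
\Lambda^n\COp\otimes\EOp_n\otimes\EOp_n=\POp_n\otimes\EOp_n.
\]
Hence $\nu_n=\rho_n(\omega_n)$ is a twisting element of $\POp_n\otimes\EOp_n$.
By~\S\ref{DualCase}, it defines an operad morphism
\[
\psi_n=\psi_{\nu_n}:\BOp^c(\DOp_n)\to\EOp_n.
\]
Explicitly, if $\omega_n(r)=\sum_{\ww}a_{\ww}\otimes(w_0,\dots,w_d)$ with
$a_{\ww}\in\Lambda^n\COp(r)$ and $d=n(r-1)-1$, then
\[
\psi_n(\Sigma^{-1}c)=\sum_{\ww}\sum_{k=0}^{d}
\bigl\langle a_{\ww}\otimes(w_0,\dots,w_k),c\bigr\rangle\,(w_k,\dots,w_d).
\]
This is the cap product~\eqref{eqn:Cap}.

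\begin{mainlemm}\label{Commutation}
We have $\psi_n\circ\sigma^*=\iota\circ\psi_{n-1}$ for all $n\geq2$.
\end{mainlemm}

\begin{proof}
Coassociativity gives the following identity on $\EOp$:
\[
(\sigma\otimes\id)\Delta
=(\sgn\otimes\id\otimes\id)(\Delta\otimes\id)\Delta
=(\sgn\otimes\id\otimes\id)(\id\otimes\Delta)\Delta
=(\id\otimes\Delta)\sigma.
\]
Restrict it to $\EOp_n$ and tensor with $\Lambda^n\COp$. We get
$(\sigma\otimes\id)\rho_n=(\id\otimes\iota)\rho_{n-1}\sigma$, as morphisms
$\POp_n\to\POp_{n-1}\otimes\EOp_n$. Since $\sigma(\omega_n)=\omega_{n-1}$, it
follows that $(\sigma\otimes\id)\nu_n=(\id\otimes\iota)\nu_{n-1}$.
By~\eqref{eqn:Naturality}, the two sides correspond to $\psi_n\circ\sigma^*$ and
$\iota\circ\psi_{n-1}$.
\end{proof}

\section{Final step: the induced morphism in homology}\label{Final}

To finish the proof of Theorem~\ref{Realization}, we check:

\begin{mainlemm}\label{Homology}
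We have $\psi_1=\epsilon_1$, and $H_*(\psi_n)\circ\eta=\epsilon_n$ for all
$n\geq1$.
\end{mainlemm}

\begin{proof}
Let $n=1$. The module $\POp_1(r)$ is concentrated in degree $1-r$, so that
$\nu_1(r)=0$ for $r>2$. In arity two we have
$\nu_1(2)=(u_1\otimes\mu)\otimes\mu-(u_1\otimes\tau\mu)\otimes\tau\mu$.
By~\eqref{eqn:Psi}, we obtain $\psi_1(\Sigma^{-1}\mu^{\vee})=\mu$. Hence
$\psi_1=\epsilon_1$, and $H_*(\psi_1)\circ\eta$ has the same values on generators.

Let $n\geq2$. It suffices again to compare $H_*(\psi_n)\circ\eta$ and $\epsilon_n$
on generators, and both vanish on those of arity $r>2$. The degree $n-1$ part of
$\GOp_n(2)\otimes\GOp_n(2)$ has the basis $\lambda_{n-1}\otimes\mu$,
$\mu\otimes\lambda_{n-1}$. The counit relations therefore force
$\Delta_*(\lambda_{n-1})=\lambda_{n-1}\otimes\mu+\mu\otimes\lambda_{n-1}$, so that
\[
[\nu_n(2)]=(u_n\otimes\lambda_{n-1})\otimes\mu+(u_n\otimes\mu)\otimes\lambda_{n-1}.
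\]
By~\eqref{eqn:Psi}, the morphism $H_*(\psi_n)\circ\eta$ sends
$\Sigma^{-1}\lambda_{n-1}^{\vee}$ to $\mu$ and $\Sigma^{-1}\mu^{\vee}$ to
$\lambda_{n-1}$. These are the values of $\epsilon_n$.
\end{proof}

Lemmas~\ref{Commutation} and~\ref{Homology} prove Theorem~\ref{Realization}.

\begin{proof}[Proof of Theorem~\ref{Duality}]
Both $\eta$ and $\epsilon_n$ are weak-equivalences, so the relation
$H_*(\psi_n)\circ\eta=\epsilon_n$ shows that $H_*(\psi_n)$ is an isomorphism.

By Lemma~\ref{Section}, the graded $\ZZ[\Sigma_r]$-module $\DOp_n(r)$ is the direct
sum of $\sigma^*\DOp_{n-1}(r)$ and of a free module of finite rank. Choose
homogeneous bases of these free modules for $r\geq2$, and order their union by
arity and then by degree. In $\BOp^c(\DOp_n)$, the differential of such a
generator involves only earlier generators and those of $\BOp^c(\DOp_{n-1})$.
Thus $\BOp^c(\DOp_n)$ is built from $\BOp^c(\DOp_{n-1})$ by a sequence of free cell
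attachments, and $\sigma^*$ is a cofibration. In the same way, $\BOp^c(\DOp_1)$ is
built from the initial operad. Hence every $\BOp^c(\DOp_n)$ is cofibrant.
\end{proof}

\section*{Epilogue}

The limit case and the change of rings now follow formally.

\begin{maincor}
Let $\DOp_{\infty}=\colim_n\DOp_n$. The morphisms $\psi_n$ induce a
weak-equivalence $\BOp^c(\DOp_{\infty})\xrightarrow{\sim}\EOp$ with cofibrant
source. This assertion and Theorems~\ref{Realization} and~\ref{Duality} remain
true after extension of scalars to any commutative ring.
\end{maincor}

\begin{proof}
The cobar construction and homology commute with sequential colimits, and a
sequential composite of cofibrations is a cofibration. This gives the first
assertion.

For finite $n$, the components of $\psi_n$, $\eta$ and $\epsilon_n$ are
quasi-isomorphisms between bounded complexes of free $\ZZ$-modules, hence homotopy
equivalences. They remain so after extension of scalars. The homology modules
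involved are free, so they commute with this extension, and so do cell attachments
and colimits.
\end{proof}

Our formula also accounts for the cell structures of~\cite{Fresse}. Let
$c\in\DOp_n(r)$ be dual to a simplex $\underline{s}$.
By~\eqref{eqn:Additivity}, every simplex $\underline{t}$ which occurs in
$c\cap\omega_n(r)$ satisfies
\[
v_{ij}(\underline{t})\leq n-1-v_{ij}(\underline{s})\qquad\text{for all $i\neq j$}.
\]
These are the complementary weights that the original proof imposes by means of
complete graphs. The cap product respects them automatically.

\end{document}
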